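\documentclass[12pt, oneside]{amsart}

\usepackage[margin=1.2in]{geometry}
\usepackage{setspace}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage{hyperref}

\newtheorem*{LelekProb}{Lelek's Problem}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\title{A Counterexample to Lelek's Semispan Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\onehalfspacing

\begin{abstract}
Lelek asked in 1977 whether the semispan of a connected metric space is at most twice its span, and whether the same holds for the surjective versions of these numbers. We answer both questions in the negative, with a simple closed curve for which both ratios are at least three. We then use this curve to build a graph whose span is at least six times its surjective semispan. Finally, we show that, on any continuum, the best constant comparing two of the four spans over all compatible metrics is an integer or infinite.\vspace{10pt}\\
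\noindent \textit{Keywords:} span, semispan, surjective span, continuum, simple closed curve.\vspace{10pt}\\
\noindent \textit{MSC classifications:} 54F15, 54F50, 54E35.
\end{abstract}

\maketitle

\section{Introduction}

One way to measure how much a space differs from an arc is to ask how far apart two points can stay while they move over the same part of it. The answer is the \textit{span} $\sigma$, introduced by \citet{Lelek1964}. Span zero later played a central role in the classification of homogeneous plane continua by \citet{HO2016}. If the first point is only required to visit every place that the second visits, one obtains the \textit{semispan} $\sigma_0$. If the first point must, in addition, cover the whole space, one obtains the \textit{surjective span} $\sigma^*$ and the \textit{surjective semispan} $\sigma_0^*$. Each semispan is at least the corresponding span, and \citet{Lelek1977} asked for bounds in the other direction:

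\begin{LelekProb}
Do the inequalities $\sigma_0(X) \leq 2\sigma(X)$ and $\sigma_0^*(X) \leq 2\sigma^*(X)$ hold for every connected metric space $X$?
\end{LelekProb}

There are two reasons to expect a positive answer. First, \citet{Davis1984} proved that a continuum of span zero has semispan zero, and the first inequality would be the quantitative form of his theorem. Second, the available computations support both inequalities. For instance, \citet{West1991} records the second as a conjecture and proves it, with room to spare, for convex continua in $\mathbb{R}^n$. To our knowledge, both questions have remained open.

On the simplest spaces, the four numbers agree:

\begin{example}
Ann and Bob walk on three roads of length $1$ that meet at a junction, and distance is measured along the roads. While one of them waits at the end of a road, the other can pass between the two remaining roads. By taking turns, both cover the whole space and stay at distance at least $1$. They cannot do better under any of the four rules. If Ann visits the junction, she is then within distance $1$ of Bob. If she does not, her route is an arc containing Bob's route, and they meet.
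\end{example}

The constant $2$ has a simple meaning. Call two points close if their distance is at most the span. Ann and Bob can stay more than twice the span apart only if they are never close to a common point. A counterexample therefore needs enough close pairs to obstruct every motion in which both cover the same set. It also needs few enough that Ann can cover Bob's route while their sets of close points remain disjoint. Our main contribution is to show that three line segments of close pairs suffice.

Section~\ref{section:prelims} fixes notation. Section~\ref{section:curve} presents the curve that settles Lelek's problem. Section~\ref{section:graph} turns it into a graph that separates the span from the surjective spans by a factor of six. Section~\ref{section:char} shows that the method behind both examples loses nothing. Sections~\ref{section:literature} and~\ref{section:discussion} cover earlier work and remaining questions. All proofs are in Appendix~\ref{section:proofs}.

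\section{Preliminaries}
\label{section:prelims}

A \textit{continuum} is a nonempty compact connected metrizable space. A metric on it is \textit{compatible} if it induces the given topology. Let $X$ be a continuum, let $\Delta$ be the diagonal of $X \times X$, and let $p_1,p_2 : X \times X \to X$ be the projections. A continuum $C \subseteq X \times X$ is
\begin{itemize}
\item \textit{$\sigma$-admissible} if $p_1(C) = p_2(C)$;
\item \textit{$\sigma_0$-admissible} if $p_1(C) \supseteq p_2(C)$;
\item \textit{$\sigma^*$-admissible} if $p_1(C) = p_2(C) = X$;
\item \textit{$\sigma_0^*$-admissible} if $p_1(C) = X$.
\end{itemize}
Given a compatible metric $d$ and $\alpha \in \{\sigma,\sigma_0,\sigma^*,\sigma_0^*\}$, define
\[
\alpha(X) := \sup\Big\{\min_{(x,y) \in C} d(x,y) \;\Big|\; C \text{ is $\alpha$-admissible}\Big\}.
\]
Lelek's definitions allow arbitrary connected sets $C$. Since $X$ is compact, taking closures shows that this makes no difference. Clearly,
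\begin{equation}
\label{eq:order}
\sigma^* \leq \sigma \leq \sigma_0 \qquad \text{and} \qquad \sigma^* \leq \sigma_0^* \leq \sigma_0 \leq \operatorname{diam}.
\end{equation}

A \textit{tolerance} on $X$ is a reflexive and symmetric relation $R \subseteq X \times X$ that is closed. The tolerance \textit{generated} by a closed set $A \subseteq X \times X$ is $\Delta \cup A \cup A^{-1}$, where $A^{-1} := \{(y,x) \mid (x,y) \in A\}$. We write $R(x) := \{y \mid (x,y) \in R\}$. The $k$-fold composition of $R$ is denoted by $R^k$, with $R^0 := \Delta$. Note that $(x,y) \notin R^2$ if and only if $R(x) \cap R(y) = \emptyset$.

\section{A Simple Closed Curve}
\label{section:curve}

We choose the close pairs first and the metric afterwards.

\begin{definition}
A tolerance \textit{blocks} $\alpha$ if it meets every $\alpha$-admissible continuum.
\end{definition}

If $R$ blocks $\alpha$ and $d \leq 1$ on $R$, then $\alpha(X) \leq 1$. In that case, $d \leq k-1$ on $R^{k-1}$ by the triangle inequality. The next result shows that any compact set avoiding $R^{k-1}$ can be placed at distance $k$.

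\begin{proposition}
\label{prop:metric}
Let $R$ be a tolerance on a continuum $X$, let $k \geq 1$ be an integer, and let $C \subseteq X \times X$ be a compact set disjoint from $R^{k-1}$. Then there is a compatible metric $d \leq k$ such that $d \leq 1$ on $R$ and $d = k$ on $C$.
\end{proposition}

We apply it to the following data.

\begin{example}
\label{ex:curve}
Let $X := \mathbb{R}/21\mathbb{Z}$. We represent its points by numbers in $[-10,11]$ and write $\omega$ for the point represented by both endpoints. Let $\Gamma \subseteq \mathbb{R}^2$ be the polygonal arc with successive vertices
\[
(-10,11), \qquad (0,1), \qquad (9,10), \qquad (0,0).
\]
With $q := 9/10$, its three segments lie on the lines $y = 1-x$, $y = x+1$, and $x = qy$. Let $R$ be the tolerance generated by the image of $\Gamma$ in $X \times X$.

Let $C \subseteq X \times X$ be the union of the four segments
\begin{align*}
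C_1 &:= \left\{(x,0) \;\middle|\; \tfrac{5}{2} \leq x \leq 11\right\}, &
C_2 &:= \left\{(\omega,y) \;\middle|\; 0 \leq y \leq \tfrac{219}{20}\right\},\\
C_3 &:= \left\{\left(x,\tfrac{19}{20}-x\right) \;\middle|\; -10 \leq x \leq 0\right\}, &
C_4 &:= \left\{\left(x,qx+\tfrac{19}{20}\right) \;\middle|\; 0 \leq x \leq \tfrac{5}{2}\right\}.
\end{align*}
Consecutive segments share an endpoint, so $C$ is a continuum. Along $C$, the first coordinate goes once around $X$, so $C$ is $\sigma_0^*$-admissible.
\end{example}

The arc $\Gamma$ describes an interval with close endpoints. It starts as the whole circle, shrinks to $[0,1]$, slides to $[9,10]$, and then slides back while shrinking to a point. This is what makes $R$ block $\sigma$. The two slides are governed by a translation and a dilation, and these do not commute. Composing them in the two possible orders gives the distinct lines $y = qx+\frac{9}{10}$ and $y = qx+1$. The segment $C_4$ passes through the gap between these lines, and $C$ turns out to avoid all of $R^2$. This yields our main result:

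\begin{theorem}
\label{th:curve}
There is a compatible metric on the simple closed curve $X$ for which
\[
0 < \sigma^*(X) \leq \sigma(X) \leq 1 \qquad \text{and} \qquad \sigma_0^*(X) = \sigma_0(X) = 3.
\]
In particular, both inequalities in Lelek's problem are false.
\end{theorem}

\section{A Graph with Small Surjective Spans}
\label{section:graph}

Theorem~\ref{th:curve} compares each semispan with the corresponding span. We now compare the ordinary spans with the surjective ones. Two changes to the construction are needed. First, we pass to a double cover, on which both points can make a full turn. Second, we attach an arc that runs halfway between the close pairs. A surjective motion must traverse this arc, which halves the distance it can keep.

\begin{example}
\label{ex:graph}
Let $Y := \mathbb{R}/42\mathbb{Z}$. Take arcs $H = \{h_s \mid 0 \leq s \leq 9\}$ and $M = \{m_t \mid -1 \leq t \leq 6\}$. Form $Z := Y \cup H \cup M$ by identifying $h_0$ with $21 \in Y$, and $h_9$ with $m_{-1}$. Thus $Z$ is a circle with one arc attached.

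Let $u,v : [0,6] \to \mathbb{R}$ be affine between consecutive integers, with values
\[
\begin{array}{c|rrrrrrr}
t & 0 & 1 & 2 & 3 & 4 & 5 & 6\\ \hline
u(t) & -21 & -11 & -20 & -10 & 0 & 9 & 0\\
v(t) & 21 & 30 & 21 & 11 & 1 & 10 & 0
\end{array}
\]
Reading $u(t)$ and $v(t)$ as points of $Y$, define the set of \textit{guards} at time $t$ by
\[
G(t) :=
\begin{cases}
\{h_{-9t}\} & -1 \leq t \leq 0,\\
\{u(t),\, v(t),\, h_{v(t)-21}\} & 0 \leq t \leq 2,\\
\{u(t),\, v(t)\} & 2 \leq t \leq 6.
\end{cases}
\]
The formulas agree at $t = 0$ and $t = 2$. Let $S$ be the tolerance on $Z$ generated by $\{(m_t,g) \mid -1 \leq t \leq 6,\ g \in G(t)\}$.
\end{example}

As Ann walks along $M$, her guards drive Bob out of $H$. They then confine him to the interval $[u(t),v(t)]$ and its copy in $H$, and this interval ends as a single point. On the other hand, going from one guard to another takes two steps of $S$, so the three steps gained in Theorem~\ref{th:curve} become six.

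\begin{theorem}
\label{th:graph}
There is a compatible metric on the graph $Z$ for which
\[
\sigma^*(Z) \leq \sigma_0^*(Z) \leq 1 \qquad \text{and} \qquad \sigma(Z) = \sigma_0(Z) = 6.
\]
\end{theorem}

\section{A Characterization}
\label{section:char}

Both examples come from a tolerance, and both give an integer bound. Neither feature is an accident.

\begin{theorem}
\label{th:char}
Let $X$ be a continuum, let $\alpha,\beta \in \{\sigma,\sigma_0,\sigma^*,\sigma_0^*\}$, and let $k \geq 1$ be an integer. The following are equivalent:
\begin{enumerate}
\item Some compatible metric satisfies $\alpha(X) > (k-1)\beta(X)$.
\item Some tolerance $R$ blocks $\beta$, while $R^{k-1}$ does not block $\alpha$.
\item Some compatible metric satisfies $\alpha(X) = k$ and $\beta(X) \leq 1$.
\end{enumerate}
\end{theorem}

Whether $\beta(X)$ is positive does not depend on the metric, since it only says that $\Delta$ does not block $\beta$.

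\begin{corollary}
\label{cor:integer}
If $\beta(X) > 0$, the supremum of $\alpha(X)/\beta(X)$ over all compatible metrics is either infinite or an integer, and in the latter case it is attained.
\end{corollary}

Hence any continuum that violates one of Lelek's inequalities, however slightly, can be given a metric for which the ratio is at least three.

\section{Related literature}
\label{section:literature}

\citet{Lelek1976} showed that the surjective span of a simple triod can be smaller than its span. \citet{Lelek1977} studied all four numbers and gave a tree whose semispan is twice its span. Positive results for special classes are due to \citet{West1989,West1991}, who treats simple triods and convex continua. Theorem~\ref{th:curve} does not conflict with \citet{Davis1984}, whose theorem concerns span exactly zero.

The closest work is that of \citet{HK2009}. They introduced the strategy of constructing equivalent metrics with prescribed distances in order to separate the versions of span, and applied it to simple closed curves and triods. They also obtained a graph whose span is four times its surjective span. Proposition~\ref{prop:metric} is a variant of their strategy, proved here directly. The largest earlier ratios known to us are thus $2$ for the comparisons in Theorem~\ref{th:curve} and $4$ for those in Theorem~\ref{th:graph}.\footnote{The statements taken from \citet{Lelek1977} and \citet{HK2009} are quoted from memory. No proof in this paper depends on them.}

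Three other ideas have precedents. The failure of transitivity of closeness drives the non-chainable continuum of span zero in \citet{Hoehn2011}. Sweeping a closed curve with a pair of nearby points underlies the ring-width of \citet{GPY1989}. The division of a graph into a cleared part and a part where an evader may hide, used for Theorem~\ref{th:graph}, comes from the search problem of \citet{Parsons1978}.

\section{Discussion}
\label{section:discussion}

Theorem~\ref{th:curve} settles Lelek's problem as posed, and does so on the simplest space that contains a cycle. It shows that a constant valid in either inequality must be at least $3$. Theorem~\ref{th:graph} shows that a constant bounding the span by either surjective span must be at least $6$.

We have not determined the optimal constants, and we do not know whether they are finite. By Theorem~\ref{th:char}, this is a question about compositions of closed relations, in which metrics play no role. Two restricted forms of Lelek's problem also remain. Our examples contain a cycle, so they do not decide the case of trees. Their metrics are defined abstractly, so they do not decide the case of subsets of Euclidean space.

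\appendix

\section{Proofs}
\label{section:proofs}

\begin{proof}[Proof of Proposition~\ref{prop:metric}]
Fix a compatible metric $\rho$. For each integer $n \geq 1$, define the cost of a step from $x$ to $y$ by
\[
c_n(x,y) :=
\begin{cases}
\min\{1, n\rho(x,y)\} & (x,y) \in R,\\
n\rho(x,y) & (x,y) \notin R.
\end{cases}
\]
Let $d_n(x,y)$ be the smaller of $k$ and the infimum of the total costs of finite chains from $x$ to $y$. Then $d_n$ is symmetric and satisfies the triangle inequality. Since $\min\{1,n\rho\}$ is a metric bounded above by $c_n$, we have $\min\{1,n\rho\} \leq d_n \leq n\rho$. Hence $d_n$ is a compatible metric. Clearly $d_n \leq k$, and $d_n \leq 1$ on $R$. It remains to find $n$ such that $d_n = k$ on $C$.

Suppose there is none. Then, for each $n$, some $(x_n,y_n) \in C$ is joined by a chain of cost less than $k$. Call a step a \textit{jump} if its cost is less than $n$ times its $\rho$-length. A jump belongs to $R$ and costs $1$, so there are at most $k-1$ jumps. The other steps have total $\rho$-length less than $k/n$.

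Adding pairs from $\Delta \subseteq R$ if necessary, we obtain $(a_{i,n},b_{i,n}) \in R$ for $1 \leq i \leq k-1$ such that
\[
\rho(b_{i,n},a_{i+1,n}) < k/n \qquad \text{for } 0 \leq i \leq k-1,
\]
where $b_{0,n} := x_n$ and $a_{k,n} := y_n$. Pass to a subsequence along which all these points converge. As $R$ and $C$ are closed, the limit of $(x_n,y_n)$ belongs to $R^{k-1} \cap C$, a contradiction.
\end{proof}

In the next two lemmas, $X$, $R$, and $C$ are as in Example~\ref{ex:curve}.

\begin{lemma}
\label{lemma:blocks}
The tolerance $R$ blocks $\sigma$.
\end{lemma}

\begin{proof}
Let $D \subseteq X \times X$ be a continuum with $p_1(D) = p_2(D) =: A$.

Suppose first that $A \neq X$. Then $A$ is an arc or a point, and we order it linearly. Its least element occurs in $D$ both as a first and as a second coordinate. So $D$ contains a pair with $x \leq y$ and a pair with $x \geq y$. Being connected, $D$ meets $\Delta \subseteq R$.

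Now suppose that $A = X$. Consider the triangle $T := \{(x,y) \mid -10 \leq x \leq y \leq 11\}$. The simple polygonal arc $\Gamma$ joins the vertex $(-10,11)$ to the point $(0,0)$ of the opposite side, and otherwise lies in the interior of $T$. It therefore divides $T$ into closed regions $T_1$ and $T_2$ with $T_1 \cap T_2 = \Gamma$, where $T_1$ contains the side $x = -10$ and $T_2$ contains the side $y = 11$. Put
\[
F := T_1 \cup T_2^{-1} \qquad \text{and} \qquad F' := T_2 \cup T_1^{-1}.
\]
These closed sets cover $[-10,11]^2$ and meet only in $\Gamma$, $\Gamma^{-1}$, and the diagonal. For $-10 < z < 11$, both $(-10,z)$ and $(11,z)$ lie in $F \setminus F'$, while both $(z,-10)$ and $(z,11)$ lie in $F' \setminus F$. The four corners of the square represent $(\omega,\omega) \in R$. Hence the images of $F$ and $F'$ are closed sets that cover $X \times X$ and meet only inside $R$.

If $D$ missed $R$, it would lie in just one of these images. But $D$ would contain a pair $(\omega,y)$ with $y \neq \omega$, which lies only in the first, and a pair $(x,\omega)$ with $x \neq \omega$, which lies only in the second. Thus $D$ meets $R$.
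\end{proof}

\begin{lemma}
\label{lemma:avoids}
The continuum $C$ is disjoint from $R^2$.
\end{lemma}

\begin{proof}
We have $R(\omega) = \{\omega\}$. For $-10 < z < 11$, the set $R(z)$ lies in $(-10,11)$ and consists of $z$ together with
\[
\begin{array}{ll}
1-z & \text{if } z \leq 0 \text{ or } z \geq 1,\\
z+1 \text{ and } z/q & \text{if } 0 \leq z \leq 9,\\
z-1 & \text{if } 1 \leq z \leq 10,\\
qz & \text{if } 0 \leq z \leq 10.
\end{array}
\]
In particular, $R(0) = \{0,1\}$. Moreover, for $0 \leq z < 11$:
\begin{itemize}
\item[($\ast$)] the only possible negative member of $R(z)$ is $1-z$, and every nonnegative member is one of $z-1$, $qz$, $z$, $z/q$, $z+1$.
\end{itemize}
We must show that $R(x) \cap R(y) = \emptyset$ for every $(x,y) \in C$. The second coordinate is never $\omega$, so this holds whenever $x = \omega$. That disposes of $C_2$, and we may assume $x \neq \omega$ from now on.

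On $C_1$, we have $R(y) = \{0,1\}$ and $x \geq 5/2$. By ($\ast$), every member of $R(x)$ is either negative or at least $3/2$.

On $C_3$, we have $R(x) = \{x,1-x\}$, with $1-x = y+\frac{1}{20}$ and $y \geq \frac{19}{20}$. The only possible members of $R(y)$ larger than $y$ are $y+1$ and $y/q = y+y/9$. Both exceed $y+\frac{1}{20}$, so $1-x \notin R(y)$. If $x < 0$, then $x \notin R(y)$ by ($\ast$), because $1-y = x+\frac{1}{20} \neq x$. If $x = 0$, then $y = \frac{19}{20}$, and all members of $R(y)$ are positive.

On $C_4$, we have $0 \leq x \leq 5/2$ and
\[
y-1 = \tfrac{9}{10}x-\tfrac{1}{20}, \qquad qy = \tfrac{81}{100}x+\tfrac{171}{200}, \qquad y/q = x+\tfrac{19}{18}.
\]
It follows that
\[
x-1 < y-1 < qx \leq x \leq x/q < qy < y < x+1 < y/q < y+1.
\]
Here, the inequality $x/q < qy$ amounts to $\frac{271}{900}x < \frac{171}{200}$, which holds for $x \leq 5/2$. The others are immediate. By ($\ast$), the sets $R(x)$ and $R(y)$ have no common nonnegative member. They have no common negative member either, since $1-x \neq 1-y$.
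\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:curve}]
By Lemma~\ref{lemma:avoids}, we can apply Proposition~\ref{prop:metric} to $R$ and $C$ with $k = 3$. For the resulting metric, Lemma~\ref{lemma:blocks} gives $\sigma(X) \leq 1$. Since $C$ is $\sigma_0^*$-admissible, $\sigma_0^*(X) \geq 3$, and the diameter is at most $3$. The graph of a nontrivial rotation is $\sigma^*$-admissible and misses $\Delta$, so $\sigma^*(X) > 0$. The remaining claims follow from \eqref{eq:order}.
\end{proof}

The proof of Theorem~\ref{th:graph} rests on two more lemmas, stated in the notation of Example~\ref{ex:graph}. When an interval of $\mathbb{R}$ is used as a subset of $Y$, we mean its image in $Y$.

\begin{lemma}
\label{lemma:far}
There is a continuum $E \subseteq Y \times Y$ with $p_1(E) = p_2(E) = Y$ that is disjoint from $S^5$.
\end{lemma}

\begin{proof}
Let $Q$ be the tolerance on $Y$ generated by the images of $\Gamma$ and $\Gamma+(21,21)$. The covering map $Y \to X$ sends $Q$ into $R$, and hence $Q^2$ into $R^2$.

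Let $K \subseteq Y \times Y$ be the union of $[\frac{5}{2},32] \times \{0\}$ and the polygonal arc with successive vertices
\[
(-10,0), \qquad \left(-10,\tfrac{219}{20}\right), \qquad \left(0,\tfrac{19}{20}\right), \qquad \left(\tfrac{5}{2},\tfrac{16}{5}\right).
\]
Since $32$ and $-10$ represent the same point of $Y$, the set $K$ is a continuum, and $p_1(K) = Y$. Apart from the segment $[11,32] \times \{0\}$, it is mapped into $C$ by the covering, and so misses $Q^2$ by Lemma~\ref{lemma:avoids}. That segment also misses $Q^2$, because $Q(0) = \{0,1\}$ and $Q(x) \subseteq [11,32]$ for $x \in [11,32]$.

The involution $\psi(x,y) := (y+21,x+21)$ of $Y \times Y$ preserves $Q^2$ and fixes the point $(21,0) \in K$. Thus $E := K \cup \psi(K)$ is a continuum that misses $Q^2$, and both of its projections equal $Y$.

It remains to show that $S^5 \cap (Y \times Y) \subseteq Q^2$. Define $\varphi : Y \cup H \to Y$ as the identity on $Y$ and by $\varphi(h_s) := 21+s$ on $H$. We claim that any two points of $\varphi(G(t))$ are related by $Q$. For $t \leq 0$, this set is a single point. For $t \geq 0$, it equals $\{u(t),v(t)\}$, and the table of values shows that
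\[
(v(t)-21,\,u(t)+21) \in \Gamma \ \text{ for } t \in [0,3], \qquad (u(t),v(t)) \in \Gamma \ \text{ for } t \in [3,6].
\]
This proves the claim.

Now take a chain of at most five steps of $S$ between two points of $Y$, and delete repeated consecutive points. Since $G(-1) = \{m_{-1}\}$, each remaining step joins some $m_t$ with $t > -1$ to a point of $G(t) \subseteq Y \cup H$. The chain therefore alternates between the disjoint sets $Y \cup H$ and $M \setminus \{m_{-1}\}$, so it has zero, two, or four steps. By the claim, each passage through a point $m_t$ becomes one step of $Q$ under $\varphi$. Hence the endpoints of the chain are related by $Q^2$.
\end{proof}

\begin{lemma}
\label{lemma:search}
The tolerance $S$ blocks $\sigma_0^*$ on $Z$.
\end{lemma}

\begin{proof}
We divide $Z$ into a cleared part $V(t)$ and a remainder $W(t)$. For $-1 \leq t \leq 0$, let
\begin{align*}
V(t) &:= \{h_s \mid s \geq -9t\} \cup \{m_r \mid r \leq t\},\\
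W(t) &:= Y \cup \{h_s \mid s \leq -9t\} \cup \{m_r \mid r \geq t\}.
\end{align*}
For $0 \leq t \leq 6$, we have $-21 \leq u(t) \leq 9$, $v(t) \leq 30$, and $0 \leq v(t)-u(t) \leq 42$. Let
\begin{align*}
V(t) &:= [v(t),u(t)+42] \cup \{h_s \mid s \geq v(t)-21\} \cup \{m_r \mid r \leq t\},\\
W(t) &:= [u(t),v(t)] \cup \{h_s \mid s \leq v(t)-21\} \cup \{m_r \mid r \geq t\}.
\end{align*}
Throughout, $s$ ranges over $[0,9]$ and $r$ over $[-1,6]$. The two definitions agree at $t = 0$. Both $V$ and $W$ have closed graphs, and $V(t) \cup W(t) = Z$.

We claim that
\begin{equation}
\label{eq:boundary}
V(t) \cap W(t) \subseteq G(t) \cup \{m_t\}.
\end{equation}
This is clear from the definitions, except possibly at the two points where $Y$, $H$, and $M$ are glued. The point $h_9 = m_{-1}$ belongs to $W(t)$ only for $t \in \{-1,1\}$, and it is then a guard. For $t \leq 0$, the point $h_0 = 21$ belongs to $V(t)$ only if $t = 0$, and it is then a guard. For $t \geq 0$, there are three cases:
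\begin{itemize}
\item If $v(t) = 21$ or $u(t) = -21$, then $h_0$ is a guard.
\item If $v(t) > 21$ and $u(t) > -21$, then $h_0 \notin V(t)$.
\item If $v(t) < 21$ and $u(t) > -21$, then $h_0 \notin W(t)$.
\end{itemize}
This proves \eqref{eq:boundary}.

The closed sets
\[
F := \{(m_t,y) \mid y \in V(t)\}, \qquad F' := \{(m_t,y) \mid y \in W(t)\} \cup \big((Y \cup H) \times Z\big)
\]
cover $Z \times Z$. By \eqref{eq:boundary} and the equality $V(-1) = \{m_{-1}\}$, they meet only inside $S$.

Suppose that a continuum $D$ with $p_1(D) = Z$ misses $S$. Then $D \subseteq F$ or $D \subseteq F'$. The first is impossible, because $D$ contains pairs whose first coordinate lies in $Y$. In the second case, take $(m_6,y) \in D$. Then $y \in W(6) = \{0,m_6\} = G(6) \cup \{m_6\}$, so $(m_6,y) \in S$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:graph}]
Apply Proposition~\ref{prop:metric} with $k = 6$ to $S$ and the continuum $E$ of Lemma~\ref{lemma:far}. For the resulting metric, Lemma~\ref{lemma:search} gives $\sigma_0^*(Z) \leq 1$. Since $E$ is $\sigma$-admissible, $\sigma(Z) \geq 6$, and the diameter is at most $6$. Now use \eqref{eq:order}.
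\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:char}]
$(1) \Rightarrow (2)$. Let $d$ be a metric as in (1). Choose $r > \beta(X)$ with $(k-1)r < \alpha(X)$, and put $R := \{(x,y) \mid d(x,y) \leq r\}$. This tolerance blocks $\beta$ because $r > \beta(X)$. Some $\alpha$-admissible continuum has $d > (k-1)r$ at all of its points, and it misses $R^{k-1}$ by the triangle inequality.

$(2) \Rightarrow (3)$. Apply Proposition~\ref{prop:metric} to $R$ and an $\alpha$-admissible continuum that misses $R^{k-1}$. The resulting metric has $\beta(X) \leq 1$, $\alpha(X) \geq k$, and diameter at most $k$.

$(3) \Rightarrow (1)$. For such a metric, $\alpha(X) = k > k-1 \geq (k-1)\beta(X)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:integer}]
Let $\lambda$ be the supremum. There is nothing to prove if $\lambda$ is zero or infinite. Otherwise, let $k := \lceil \lambda \rceil$. Some compatible metric has ratio greater than $k-1$. By Theorem~\ref{th:char}, some compatible metric then has ratio at least $k$. Hence $\lambda = k$, and that metric attains it.
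\end{proof}

\end{document}
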